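# Local structure bounds plastic rearrangements in a cyclically driven glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of cyclically sheared glasses show that particles in tetrahedral and icosahedral environments tend not to rearrange. We go from this tendency to exact inequalities for the same three-dimensional particle model. Each particle is assigned a stability margin $\mu_i$, the lowest eigenvalue of a small matrix built from its cage of neighbours. We prove that at every plastic instability the mobility-weighted mean of $\mu_i$ is non-positive, and that critical modes decay into domains of positive margin. A nonlinear version uses margins computed at the start of a cycle and holds for every configuration visited during it. It bounds the non-affine displacement in stable cages by the work done and the deformation of unstable or already distorted cages. No assumption is made on strain amplitude or annealing. We also give an explicit criterion under which a fully tetrahedral cage is stable, and solve the regular icosahedral cage exactly. It is stable when the ratio of bond stiffness to load is at least $5.7$, whereas no cage is stable at $5$ or below.

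## I. INTRODUCTION

Since Frank's proposal that supercooled liquids favour icosahedral order [2], local geometry has been used to explain why some parts of a glass move more easily than others. A simple measure of this order is the tetrahedrality $n_{\rm tet}$, the number of tetrahedra to which a particle belongs [3].

For sheared glasses, the question is where plastic events occur. Many indicators were compared in Ref. [4], among them the local yield stress [5]. Recent developments include local yield surfaces [6] and geometric filters of vibrational modes [7]. These indicators are judged by their statistical agreement with simulated events.

Under cyclic shear, Mitra *et al.* [1] found that the particles most mobile in the next cycle have lower $n_{\rm tet}$ and higher two-body entropy $S_2$ than the least mobile ones. Icosahedral centres were nearly absent among the mobile particles, and icosahedra were depleted in the shear band. Later work tested softness and soft modes under cyclic driving [8] and characterized the band further [9]. These findings are correlations at particular state points. They do not exclude an event from any given environment, and, as noted in Ref. [10], they do not establish a cause.

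Existing exact local tests work in the opposite direction. Testing a single particle [11], or a cluster with frozen surroundings [12], can reveal an instability but cannot rule out a collective one. Ruling one out is difficult because compressed bonds destabilize rotations [13], so a cluster cut out of a compressed solid is unstable by itself.

In this paper we remove that obstacle by adding to each cage a volume term whose sum over the box vanishes. Such terms, called null Lagrangians, were used by Friesecke and Theil [14] and by Conti *et al.* [15] to prove the stability of periodic lattices, and we take the idea from them. Our contribution is the resulting per-particle descriptor for a disordered, prestressed solid, the bounds it places on plastic events and shear cycles, and its evaluation for polytetrahedral cages. To our knowledge it is the first local descriptor of a glass with a guarantee of this kind.

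Section II defines the model and the margin. In Section III we (*i*) determine which cages are stable, (*ii*) derive the bounds for instabilities and for whole cycles, and (*iii*) turn to stable domains and the shear band. All results are analytical, and the quoted numbers are evaluations of the formulas given.

## II. METHODS

### A. Model and shear protocol

We use the model of Ref. [1], a repulsive Wahnström mixture with $\sigma_{AA}=1$, $\sigma_{AB}=1.1$ and $\sigma_{BB}=1.2$. Pairs closer than $2^{1/6}\sigma$ are called contacts and have energy $V=4(\xi^2-\xi)+1$, where $\xi=(\sigma/r)^6$. The periodic box has volume $\mathcal V$ and is sheared athermally and quasistatically in the $xz$ plane.

For a pair $e=(j,k)$, let $\boldsymbol\ell_e=r_e\mathbf n_e$ be the bond vector and $\mathbf u_e=\mathbf u_k-\mathbf u_j$ the relative displacement. As in rigidity theory [16], we write $V_e(r)=f_e(r^2)$. The load and stiffness of a bond are

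$$p_e=-2f_e'=\frac{24\xi(2\xi-1)}{r^2},\qquad K_e=4r^2f_e''=\frac{96\xi(7\xi-2)}{r^2}.\tag{1}$$

Both are zero at and beyond the cutoff. The function $f_e$ is non-negative and continuously differentiable, and $f_e''$ is non-negative and non-increasing. Every contact has $K_e/p_e=14+6/(2\xi-1)>14$. The Hessian of the total energy $U$ is

$$H[\mathbf u]=\sum_e\left[K_e(\mathbf n_e\cdot\mathbf u_e)^2-p_e|\mathbf u_e|^2\right].\tag{2}$$

A plastic event starts when $H$ ceases to be positive. Either an eigenvalue reaches zero in a saddle-node bifurcation [17], or $H$ jumps as a contact opens. To cover both cases, we call any non-uniform periodic field $\boldsymbol\psi$ with $H[\boldsymbol\psi]\le0$ an *unstable mode*.

### B. Local structure observables

#### 1. Cages and mobility

Divide the box into tetrahedra $T$ of volume $v_T$, with vertices at the particles, such that every contact is an edge. The Delaunay triangulation has this property whenever all distances exceed $0.87\sigma$, which corresponds to a pair energy of $13$. Indeed, a contact $(j,k)$ and any third particle $l$ then satisfy

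$$r_{jl}^2+r_{kl}^2>0.87^2(\sigma_{jl}^2+\sigma_{kl}^2)>2^{1/3}\sigma_{jk}^2>r_{jk}^2,$$

so the ball with diameter $jk$ is empty.

The *cage* of particle $i$ consists of the tetrahedra that meet at $i$. With $z_i$ neighbours there are $2z_i-4$ of them. We measure mobility by

$$\Delta_i[\mathbf u]=\sum_{j=1}^{z_i}|\mathbf u_j-\mathbf u_i|^2\ \ge\ z_iD^2_{\min,i}.\tag{3}$$

Here $D^2_{\min,i}$ is the non-affine displacement [18] per neighbour. It is obtained from the same sum after subtracting the best affine fit, which gives the inequality.

#### 2. Stability margin

Let $\Omega_e$ be the total volume of the tetrahedra that contain edge $e$. We share each edge among the cages with weights

$$w_{ie}=\frac{1}{4\Omega_e}\sum_{T\ni i,e}v_T,\qquad \sum_iw_{ie}=1.$$

An edge ending at $i$ has $w_{ie}=1/4$. Let $v_i=\frac14\sum_{T\ni i}v_T$, and let $J_T$ be the gradient of the linear interpolation of $\mathbf u$ in $T$. For a pressure $\Lambda>0$, common to all particles, define

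$$Q_i[\mathbf u]=\sum_ew_{ie}\left[K_e(\mathbf n_e\cdot\mathbf u_e)^2-p_e|\mathbf u_e|^2\right]+\frac\Lambda4\sum_{T\ni i}v_T\left[(\operatorname{tr}J_T)^2-\operatorname{tr}J_T^2\right].\tag{4}$$

This is the Hessian of the cage enthalpy $\sum_ew_{ie}V_e+\Lambda v_i$ at fixed weights. The *stability margin* is

$$\mu_i=\min_{\mathbf u}\,Q_i[\mathbf u]/\Delta_i[\mathbf u].\tag{5}$$

Setting $\mathbf u_i=0$ shows that it is the lowest eigenvalue of a $3z_i\times3z_i$ matrix. We call a cage *stable* if $\mu_i>0$. The theorems below hold for every choice of $\Lambda$.

Suppose that $\mathbf u$ is periodic up to a simple shear. For small $t$, the tetrahedra displaced by $t\mathbf u$ still fill a box of volume $\mathcal V$, so $\sum_Tv_T\det(I+tJ_T)=\mathcal V$. The coefficient of $t^2$ gives

$$\sum_Tv_T\left[(\operatorname{tr}J_T)^2-\operatorname{tr}J_T^2\right]=0.\tag{6}$$

Summing Eq. (4) over particles therefore yields the exact decomposition

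$$H[\mathbf u]=\sum_iQ_i[\mathbf u].\tag{7}$$

#### 3. Margin at finite distortion

For $0\le\rho\le1$, define $\mu_i(\rho)$ by Eqs. (4) and (5) with $K_e$ and $p_e$ replaced by

$$\tilde K_e=4(1-\rho)\,r_e^2\,f_e''\!\left((1+\rho/2)^2r_e^2\right),\qquad \tilde p_e=p_e+\frac\rho4\tilde K_e.\tag{8}$$

The function $\mu_i(\rho)$ depends only on the reference configuration, and $\mu_i(0)=\mu_i$.

A cage is *$\rho$-intact* under a displacement $\mathbf d$ if each of its edges has $|\mathbf d_e|\le\rho r_e$ and a new length of at most $(1+\rho/2)r_e$. An affine shear $\gamma$ corresponds to $\rho\approx|\gamma|$. By convention, every cage is $1$-intact.

Finally, let $M=\max_i[-\mu_i(1)]$. This constant involves the loads, the geometry and $\Lambda$, but no stiffness. Since $K_e\ge0$, every $\mu_i\ge-M$.

## III. RESULTS

### A. Inherent structures

#### 1. Tetrahedral cages

A large tetrahedrality does not by itself imply stability. Consider a bcc arrangement of identical particles at the packing fraction $\phi=0.58$ of Ref. [1]. With Voronoi neighbours it has $n_{\rm tet}=24$, more than an icosahedral centre, and it has the sharp radial shells that make $S_2$ low. Only the bonds along $(\pm1,\pm1,\pm1)$ are contacts. A wave along $(1,1,0)$ polarized along $(1,-1,0)$ stretches none of them, so $H<0$. The tetrahedra must therefore be tested as well as counted.

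Define the pressure and affine stiffness of a cage by

$$P_i=\frac1{3v_i}\sum_ew_{ie}p_er_e^2,\qquad G_i=\frac1{15v_i}\sum_ew_{ie}K_er_e^2.$$

For a single tetrahedron, let $P_T$ be the largest eigenvalue of $\sum_{e\in T}(p_er_e^2/\Omega_e)\,\mathbf n_e\mathbf n_e^{\mathsf T}$, and let

$$2G_T=\min_{\varepsilon=\varepsilon^{\mathsf T},\,|\varepsilon|=1}\ \sum_{e\in T}\frac{K_er_e^2}{\Omega_e}(\mathbf n_e\cdot\varepsilon\mathbf n_e)^2,$$

where $|\cdot|$ is the Frobenius norm. We call $T$ *sound* if $P_T<\Lambda<2G_T-P_T$.

**Proposition 1.** *A stable cage satisfies $P_i<\Lambda<2G_i-P_i$. Conversely, a cage is stable if all its $2z_i-4$ tetrahedra are sound.*

*Proof.* Insert affine fields in Eq. (4). The average of $Q_i$ over an orthonormal basis of antisymmetric matrices is $v_i(\Lambda-P_i)$. For traceless symmetric matrices, $(\mathbf n\cdot\varepsilon\mathbf n)^2$ averages to $2/15$ and $|\varepsilon\mathbf n|^2$ to $1/3$, so the average of $Q_i$ is $v_i(2G_i-P_i-\Lambda)$. Both averages must be positive.

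For the converse, write $Q_i=\frac14\sum_{T\ni i}v_Tq_T(J_T)$ with

$$q_T(J)=\sum_{e\in T}\frac{r_e^2}{\Omega_e}\left[K_e(\mathbf n_e\cdot J\mathbf n_e)^2-p_e|J\mathbf n_e|^2\right]+\Lambda\left[(\operatorname{tr}J)^2-\operatorname{tr}J^2\right].$$

Split $J=\varepsilon+\omega$ into its symmetric and antisymmetric parts. Since $\operatorname{tr}J^2=|\varepsilon|^2-|\omega|^2$,

$$q_T(J)\ge(\Lambda-P_T)|\omega|^2+(2G_T-P_T-\Lambda)|\varepsilon|^2.\tag{9}$$

If all tetrahedra are sound, $Q_i$ is positive except on translations. ∎

A cage whose bonds all have $K_e\le5p_e$ has $G_i\le P_i$, so it is stable for no $\Lambda$. A regular tetrahedron with identical bonds has $P_T=2pr^2/\Omega$ and $G_T=Kr^2/4\Omega$. It is sound in a non-empty range of $\Lambda$ exactly when $K>8p$, which Eq. (1) guarantees.

The test also admits strongly distorted shapes. Take the cubic Laves structure $A_2B$ of the present mixture, whose hexagonal variant forms when the Lennard-Jones version crystallizes [19]. Each $A$ particle is the centre of a distorted icosahedron of six $A$ and six $B$ particles. The tetrahedra $AAAA$, $AAAB$ and $AABB$ have volumes $4$, $5$ and $6$ in units of $L^3/768$, where $L$ is the lattice constant. At $L=2.975$, or $\phi=0.593$, the bonds are as follows.

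| Bond | $r^2/L^2$ | $768\,\Omega/L^3$ | $pr^2/\Omega$ | $Kr^2/\Omega$ |
|---|---|---|---|---|
| $AA$ | $1/8$ | 26 | 9.484 | 252.1 |
| $AB$ | $11/64$ | 29 | 0.079 | 74.0 |
| $BB$ | $3/16$ | 36 | 3.897 | 130.8 |

- $AAAA$ is regular, with $P_T=18.97$ and $2G_T=126.0$.
- In $AAAB$, the $AB$ directions have axial component $5/\sqrt{33}$, and $P_T=14.26$. Axially symmetric strains have stiffness at least $124$. The others form two copies of the block $\frac34\left(\begin{smallmatrix}256.4&-15.4\\-15.4&54.4\end{smallmatrix}\right)$, so $2G_T=39.9$.
- In $AABB$, place $AA$ along $x$ and $BB$ along $y$. The $AB$ directions are $(\pm\sqrt2,\pm\sqrt3,\sqrt6)/\sqrt{11}$, and $P_T=9.54$. The three shears have stiffness $74.0\times(48,96,144)/121$, and diagonal strains have at least $63$. Hence $2G_T=29.36$.

Every tetrahedron is sound for $19.0<\Lambda<19.8$. The model therefore has space-filling polytetrahedral structures in which all cages are stable for a single $\Lambda$.

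#### 2. The icosahedral cage

Equation (9) treats the tetrahedra separately. For a regular icosahedron of radius $R$ we can diagonalize the whole cage.

Suppose that $w_{ie}K_e\ge k_r$ and $w_{ie}p_e\le p_r$ on the 12 radial bonds, with corresponding bounds $k_s$ and $p_s$ on the 30 shell bonds. Fix the centre. Then $Q_i$ is bounded below by the $36\times36$ matrix

$$k_r\hat R+k_s\hat S-p_r-p_s\hat L+\lambda\hat V,\qquad\lambda=\frac{\Lambda v_i}{4R^2}=0.1585\,\Lambda R,\tag{10}$$

with equality when the bounds are attained. Here $\hat R$ projects on radial motion, $\hat S$ is the stiffness matrix of a shell of unit springs, and $\hat L$ is the graph Laplacian of the shell. The matrix $\hat V$ is the Hessian of the enclosed volume, normalized to $1$ on rotations.

Put one vertex $0$ at the pole. Its five neighbours $b$ lie at azimuths $\varphi_b$ and height $cR$, with $c=1/\sqrt5$. Let $\mathbf t_b$ be the edge directions and $\mathbf e_b$ the azimuthal unit vectors. Then

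$$(\hat S\mathbf u)_0=\sum_b\mathbf t_b\,[\mathbf t_b\cdot(\mathbf u_0-\mathbf u_b)],\quad(\hat L\mathbf u)_0=\sum_b(\mathbf u_0-\mathbf u_b),\quad(\hat V\mathbf u)_0=c\sum_b\mathbf u_b\times\mathbf e_b.\tag{11}$$

The last formula follows by linearizing the volume gradient $\frac16\sum_b\mathbf x_b\times\mathbf x_{b+1}$.

Icosahedral symmetry reduces Eq. (10) to the eight blocks below. In the table, $\mathbf n$ is the direction of a vertex, $\mathbf a$ is a constant vector, and $\varepsilon$ is traceless and symmetric. The function $g$ is odd, with value $1$ at the pole and $-c$ on its neighbours. The $2\times2$ blocks refer to the two listed fields after normalization.

| Type | Fields | $\hat R$ | $\hat S$ | $\hat L$ | $\hat V$ |
|---|---|---|---|---|---|
| $A_g$ | $\mathbf n$ | 1 | $5-\sqrt5$ | $5-\sqrt5$ | 2 |
| $T_{1g}$ | $\mathbf a\times\mathbf n$ | 0 | 0 | $5-\sqrt5$ | 1 |
| $T_{2u}$ | $g\,\mathbf n$ | 1 | $3-\sqrt5$ | 6 | $-2c$ |
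| $H_u$ | $\mathbf n\times\varepsilon\mathbf n$ | 0 | 1 | 6 | $c$ |
| $G_g$ | tangential | 0 | $(5+\sqrt5)/4$ | $5+\sqrt5$ | 0 |
| $G_u$ | tangential | 0 | $(7+3\sqrt5)/4$ | 6 | $-2c$ |
| $T_{1u}$ | $\mathbf a$; $(\mathbf a\cdot\mathbf n)\mathbf n-\frac13\mathbf a$ | $\frac13\left(\begin{smallmatrix}1&\sqrt2\\ \sqrt2&2\end{smallmatrix}\right)$ | diag$(0,3)$ | diag$(0,6)$ | diag$(0,3c)$ |
| $H_g$ | $\varepsilon\mathbf n$; $(\mathbf n\cdot\varepsilon\mathbf n)\mathbf n-\frac25\varepsilon\mathbf n$ | $\frac15\left(\begin{smallmatrix}2&\sqrt6\\ \sqrt6&3\end{smallmatrix}\right)$ | $\left(\begin{smallmatrix}2-2c&-\sqrt6c\\ -\sqrt6c&2+2c\end{smallmatrix}\right)$ | diag$(5-\sqrt5,5+\sqrt5)$ | diag$(-1,0)$ |

Rows with explicit fields follow by substitution in Eq. (11). The two $G$ rows follow from three observations.

1. $\hat L$ has eigenvalues $0$, $5-\sqrt5$, $6$ and $5+\sqrt5$ with multiplicities $3$, $9$, $15$ and $9$. This fixes its two missing entries, given parity.
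2. $\hat V$ couples no vertex to itself or to its antipode. It is therefore traceless in each parity sector, which fixes its entries.
3. For a tangential eigenfield with $\mathbf u_0=\mathbf e_x$ and meridional components $\theta_b$, put $X=\frac25\sum_b\theta_b\cos\varphi_b$. Equation (11) gives $\hat V=X$ and $\hat S=\frac14(5+\sqrt5)(1-X)$.

As a check, the table gives $\operatorname{tr}\hat S=60$.

For numerical values we take shell weights $w_{ie}=1/10$, which corresponds to five equal tetrahedra around each shell edge.

**Proposition 2.** *If all 42 bonds of this cage have $K_e\ge K$ and $p_e\le K/5.7$, it is stable at $\lambda=0.115K$.*

*Proof.* In units of $K/10$ we have $k_s=1$, $k_r=2.5$, $p_s=1/5.7$, $p_r=2.5/5.7$ and $\lambda=1.15$. The six scalar blocks equal $6.64$, $0.227$, $0.744$, $0.023$, $0.101$ and $0.907$. The two remaining blocks have positive diagonal entries and determinants $0.47$ and $0.069$. ∎

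The icosahedron is thus within $14\%$ of the limit $5$ that no cage can pass.

For identical particles, the shell bonds are the softest and the radial bonds the most loaded. If $\xi$ is the radial value, the shell value is $0.740\,\xi$, and Eq. (1) gives

$$\frac{K_{\rm shell}}{p_{\rm radial}}=2.677\,\frac{5.18\,\xi-2}{2\xi-1}>6.9.$$

The cage therefore has a stable range of $\Lambda$ at every compression for which its shell is in contact. At $R=1.03\sigma$ this range is $25<\Lambda<190$. At $\Lambda=49$, Eqs. (8) and (10) give $\mu_i\approx4.0$ and $\mu_i(0.06)\approx1.9$. The margin is still positive at a distortion equal to the yield amplitude found in Ref. [1].

### B. Deformed structures

We now relate the margin to motion, starting with the onset of an event.

**Theorem 1.** *Every unstable mode $\boldsymbol\psi$ satisfies*

$$\sum_i\mu_i\,\Delta_i[\boldsymbol\psi]\le0,\tag{12}$$

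*where the margins are those of the configuration at the instability. For every $m>0$, the particles with $\mu_i\ge m$ carry at most a fraction $M/(M+m)$ of $\sum_i\Delta_i$.*

*Proof.* Equations (5) and (7) give $\sum_i\mu_i\Delta_i\le H[\boldsymbol\psi]\le0$. Using $\mu_i\ge-M$, we obtain $m\sum_{\mu_i\ge m}\Delta_i\le M\sum_{\mu_i<m}\Delta_i$, which is the second claim. ∎

Every plastic event must therefore deform a cage with $\mu_i\le0$. By Eq. (9), it must also deform a tetrahedron that is not sound. In terms of averages over particles, Eq. (12) reads

$$\operatorname{Cov}(\mu,\Delta)\le-\langle\mu\rangle\langle\Delta\rangle.\tag{13}$$

Whenever the mean margin is positive, structure and mobility are anticorrelated in each individual event.

Annealing may raise the margins of most particles, but it cannot raise the mobility-weighted mean above zero. This suggests why Ref. [1] found the structure of mobile particles to be nearly independent of preparation and amplitude, while that of immobile particles evolved.

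The next result covers finite displacements and uses the margins of the initial configuration. Let $\mathbf x$ be a mechanical equilibrium with shear stress $\tau_0$, for example the configuration at the start of a cycle. Let $\mathbf y=\mathbf x+\mathbf d$ be any configuration at an additional strain $\gamma$, with $\mathbf d$ unwrapped. It need not be an equilibrium, and any number of avalanches may separate it from $\mathbf x$. Define

$$W=U(\mathbf y)-U(\mathbf x)-\mathcal V\tau_0\gamma.$$

**Theorem 2.** *If each cage $i$ is $\rho_i$-intact under $\mathbf d$, with $0<\rho_i\le1$, then*

$$\sum_i\mu_i(\rho_i)\,\Delta_i[\mathbf d]\le2W,\tag{14}$$

*where all margins are computed in $\mathbf x$.*

*Proof.* The squared length of an edge changes from $s=r_e^2$ to $s'=s+2\boldsymbol\ell_e\cdot\mathbf d_e+|\mathbf d_e|^2$. Its energy changes by exactly

$$b_e-p_e\,\boldsymbol\ell_e\cdot\mathbf d_e-\tfrac12p_e|\mathbf d_e|^2,\qquad b_e=f_e(s')-f_e(s)-f_e'(s)(s'-s)\ge0.$$

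In the sum of the linear terms, the periodic part of $\mathbf d$ drops out by force balance, and the affine part gives $\mathcal V\tau_0\gamma$. Pairs that are not edges have zero energy in $\mathbf x$ and non-negative energy in $\mathbf y$. Hence

$$2W\ge\sum_e\left(2b_e-p_e|\mathbf d_e|^2\right).\tag{15}$$

Consider an edge of a $\rho$-intact cage with $\rho<1$. Both $s$ and $s'$ are at most $s_+=(1+\rho/2)^2r_e^2$. Since $f_e''$ is non-increasing,

$$2b_e\ge f_e''(s_+)(s'-s)^2=4r_e^2f_e''(s_+)\left(\mathbf n_e\cdot\mathbf d_e+\frac{|\mathbf d_e|^2}{2r_e}\right)^2.$$

Apply $(\alpha+\beta)^2\ge(1-\rho)(\alpha^2-\beta^2/\rho)$, together with $\beta^2\le\rho^2|\mathbf d_e|^2/4$. This gives

$$2b_e-p_e|\mathbf d_e|^2\ge\tilde K_e(\mathbf n_e\cdot\mathbf d_e)^2-\tilde p_e|\mathbf d_e|^2.\tag{16}$$

For $\rho=1$, Eq. (16) reduces to $b_e\ge0$ and holds without restriction.

Now insert $1=\sum_iw_{ie}$ in Eq. (15), and use Eq. (16) with $\rho=\rho_i$ in the share of cage $i$. Add $\Lambda$ times the vanishing sum (6). The terms of cage $i$ are then at least $\mu_i(\rho_i)\Delta_i[\mathbf d]$. ∎

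To apply the theorem, fix $\rho<1$ and $m>0$. At the start of the cycle, select the set $\mathcal A$ of particles with $\mu_i(\rho)\ge m$. Let $\mathcal A_{\mathbf y}$ be those of its members that are still $\rho$-intact in $\mathbf y$. Taking $\rho_i=1$ for all other particles and using Eq. (3), we find at every instant of the cycle

$$m\sum_{i\in\mathcal A_{\mathbf y}}z_iD^2_{\min,i}\ \le\ 2W+M\sum_{i\notin\mathcal A_{\mathbf y}}\Delta_i.\tag{17}$$

Up to the first moment at which a selected cage reaches its tolerance, $\mathcal A_{\mathbf y}=\mathcal A$. Both sums then run over sets fixed by the initial structure alone.

The quantity $W$ requires only the energy and the initial stress. At the end of a cycle it is the change in stroboscopic energy, which vanishes on average in a stationary state, including above yielding. During an avalanche that starts at $\mathbf x$, we have $W\le0$. The displacement within stable cages is then bounded entirely by the deformation of the others. In particular, no avalanche can start by deforming only cages in $\mathcal A$, however many particles take part.

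### C. Stable domains and the shear band

Theorem 1 limits the total share of an event carried by stable cages. That share also decreases with depth inside a stable domain.

**Theorem 3.** *Let $\boldsymbol\psi$ be a zero mode of $H$. Suppose that all particles within a distance $R_0$ of particle $0$ have $\mu_i\ge m>0$, with $R_0$ less than half the box. Suppose also that their cages have edge lengths at most $a$, tetrahedron volumes at least $v_{\min}$, and $K_e\le K_{\max}$. Then*

$$\Delta_0[\boldsymbol\psi]\le C\,(a/R_0)^{\nu}\sum_i\Delta_i[\boldsymbol\psi],\tag{18}$$

*where $C$ and $\nu>0$ depend only on $m$, $a$, $v_{\min}$ and $K_{\max}$.*

*Proof.* We use Widman's hole-filling argument [20]. Place particle $0$ at the origin and let $F(s)=\sum_{|\mathbf x_i|\le s}\Delta_i[\boldsymbol\psi]$. For $4a\le s\le R_0/3$, let $\chi$ equal $1$ up to radius $s$ and fall linearly to $0$ at radius $2s$. Let $\mathcal B$ be the shell $s-a<|\mathbf x|<2s+a$. Subtract a constant from $\boldsymbol\psi$ so that its linear interpolation has zero mean over $\mathcal B$.

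Because $\boldsymbol\psi$ is a zero mode,

$$H[\chi\boldsymbol\psi]=\sum_{e=(j,k)}(\chi_j-\chi_k)^2\,\boldsymbol\psi_j\cdot\left(K_e\mathbf n_e\mathbf n_e^{\mathsf T}-p_eI\right)\boldsymbol\psi_k.$$

Only edges whose tetrahedra lie in $\mathcal B$ contribute, and $|\chi_j-\chi_k|\le a/s$. The bounds on $a$ and $v_{\min}$ make nodal sums and integrals over a tetrahedron comparable. With the Poincaré inequality on $\mathcal B$, we obtain

$$H[\chi\boldsymbol\psi]\le\frac{C_1}{s^2}\int_{\mathcal B}|\boldsymbol\psi|^2\le C_2\int_{\mathcal B}|\nabla\boldsymbol\psi|^2\le C_3\left[F(3s)-F(s/2)\right].$$

Every cage deformed by $\chi\boldsymbol\psi$ has $\mu_i\ge m$, so Eq. (7) gives $H[\chi\boldsymbol\psi]\ge mF(s/2)$. Therefore

$$F(s/2)\le\frac{C_3}{C_3+m}\,F(3s).$$

Iteration proves Eq. (18) with $\nu=\ln(1+m/C_3)/\ln6$. ∎

A particle that carries a fixed share of a critical mode thus lies within a bounded distance of a cage that violates these hypotheses. The distance does not depend on the size of the system.

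Extended modes, such as slip along a band, require many cages of low margin. Let $N_p=(\sum_i\Delta_i)^2/\sum_i\Delta_i^2$ be the participation number of an unstable mode. Theorem 1 and the Cauchy–Schwarz inequality give

$$\#\{i:\ \mu_i<m,\ \Delta_i>0\}\ \ge\ \left(\frac{m}{m+M}\right)^2N_p.\tag{19}$$

If the mode is spread evenly over a band, the band must contain a finite fraction of such cages. Polytetrahedral domains with positive margins cannot sustain the mode, and they screen it. This gives a mechanical reason for the depletion of icosahedra in the band reported in Ref. [1].

## IV. CONCLUSIONS

We have derived exact relations between local structure and plastic motion in the repulsive Wahnström glass. Every plastic instability has a non-positive mobility-weighted margin, and critical modes decay into stable domains. Margins computed at the start of a cycle constrain every configuration visited during it. These statements hold for any system size, preparation and strain amplitude. They also account for the role of tetrahedra: counting them is insufficient, but a cage of sound tetrahedra is stable, and the icosahedron comes close to the best threshold available to any cage.

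The results have three limits. First, a non-positive margin allows an event but does not force one. Second, a stable cage can still be broken by its surroundings, after which it moves to the right-hand side of Eq. (17). Third, we have not determined the distribution of $\mu_i$ in a simulated glass. We therefore make no claim about how its rank correlation compares with that of trained indicators, and we do not derive the icosahedral fractions measured in Ref. [1].

If few cages in a given glass pass the test, the forms $Q_i$ can be summed over clusters before taking the lowest eigenvalue. Equation (12) then holds for the clusters, and the test becomes exact when the cluster is the whole box. The cluster size needed in practice would measure how local the origin of plasticity is.
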